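\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newenvironment{enuma}{\begin{enumerate}[{\rm(a)}]}{\end{enumerate}}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Defi}[Thm]{Definition}
\newtheorem{Hyp}[Thm]{Hypotheses}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Th}{Theorem}
\renewcommand{\theTh}{\Alph{Th}}
\newtheorem{Co}[Th]{Corollary}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rk}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
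\newcommand{\bW}{\mathbf{W}}
\newcommand{\nsg}{\trianglelefteq}
\newcommand{\ab}{^{\mathrm{ab}}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\PSL}{\mathit{PSL}}
\newcommand{\PSU}{\mathit{PSU}}
\newcommand{\PSp}{\mathit{PSp}}
\newcommand{\PGL}{\mathit{PGL}}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\Sz}{\mathit{Sz}}

\title[Recognition from fusion systems]
{Recognition of simple groups and their wreath products from fusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a finite simple group is determined, among all finite groups,
by its fusion systems at the different primes, and hence by the homology
type of its classifying space. The same holds for the wreath product of a
nonabelian simple group with any transitive permutation group. We also
construct two nonisomorphic groups without abelian composition factors
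whose fusion systems agree at every prime.
\end{abstract}

\maketitle

Let $G$ be a finite group and let $S$ be a Sylow $p$-subgroup of $G$. The
fusion system $\calf_S(G)$ records the subgroups of $S$ together with all
maps between them given by conjugation in $G$. Up to isomorphism it depends
only on $G$ and $p$, and we then write $\calf_p(G)$. Call two finite groups
$G$ and $H$ \emph{locally isomorphic} if $\calf_p(G)\cong\calf_p(H)$ for
every prime $p$. No compatibility between different primes is required. By
work of Martino and Priddy \cite{MP2} and Oliver \cite{O-odd,O-two}, this
is equivalent to asking that $BG^\wedge_p\simeq BH^\wedge_p$ for every $p$.

We are concerned here with the problem of which groups can be recovered from
this information. Nilpotent groups obviously can. So can groups with a
normal $p$-subgroup that contains its centralizer, by the uniqueness of
models for constrained fusion systems \cite[Proposition C]{BCGLO}. In
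general the answer is negative: an example of Minami (see \cite{MP1}) shows
that $(C_3\rtimes C_4)\times C_2$ and $\Sigma_3\times C_4$ are locally
isomorphic. Even solvability is lost, since
\[ A_5\times C_2\times C_2\times C_3 \qquad\text{and}\qquad
   A_4\times\Sigma_3\times D_{10} \]
are locally isomorphic.

As far as we know, the problem has remained open for simple groups. A single
prime does not suffice, since many different groups of Lie type share a
$p$-fusion system \cite{BMO}. With known exceptions, a simple group is
determined \emph{among simple groups} by its order \cite{KLST}. So the main
difficulty is to show that simplicity can be detected, even for groups such
as $A_5$ all of whose fusion systems are those of solvable groups. We settle
this as the case $n=1$ of the following theorem.

\begin{Th}\label{ThA}
Let $L$ be a nonabelian finite simple group, let $K\le\Sigma_n$ be a
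transitive permutation group for some $n\ge1$, and set $G=L\wr K$. Then each
finite group that is locally isomorphic to $G$ is isomorphic to $G$.
\end{Th}

Nothing is assumed about the second group. The proof uses the classification
of finite simple groups, through the results listed in Section
\ref{s:background}. Theorem \ref{ThA} has the following topological
consequence.

\begin{Co}\label{CoB}
Let $G$ be a finite simple group, or a wreath product as in Theorem
\ref{ThA}, and let $H$ be a finite group. If $BG$ and $BH$ are joined by a
zigzag of maps that induce isomorphisms in integral homology, then
$G\cong H$. In particular, this holds if their plus constructions are
homotopy equivalent.
\end{Co}

One might expect the same to be true of every group whose composition
factors are all nonabelian. This fails as soon as there are two orbits of
components.

\begin{Th}\label{ThC}
There are two finite groups that are locally isomorphic but not isomorphic,
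each of which has exactly two minimal normal subgroups and no abelian
composition factors.
\end{Th}

Our way of handling the top group $K$ is to let the automorphisms in a
fusion system permute the Sylow subgroups of the components. For the
components of a fusion system in the sense of Aschbacher \cite{A}, the
resulting homomorphism to a symmetric group was used by Oliver
\cite[\S\,3]{O-norm} to construct normalizers. We need it also when the
components of the group do not give rise to components of its fusion system.

Section \ref{s:background} contains the facts about fusion systems and simple
groups that we use, together with a result on automizers (Proposition
\ref{p:perfect}). In Section \ref{s:perm}, we study strongly closed
subgroups in groups with a nonabelian minimal normal subgroup, and show that
the $2$-fusion system determines the permutation action on its factors
(Proposition \ref{p:perm}). The three results stated above are proved in
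Section \ref{s:main}.

\bigskip

\noindent\textbf{Notation:} All groups are finite, except for the algebraic
groups that appear in two proofs. We set $c_g(x)={}^gx=gxg^{-1}$, and let
$x^G$ be the conjugacy class of $x$ in $G$. Also,
\begin{itemize}
\item $\Aut_G(A)\cong N_G(A)/C_G(A)$ is the group of automorphisms of
$A\le G$ induced by conjugation in $G$;
\item $G\ab=G/[G,G]$; and
\item $m_p$ is the largest power of the prime $p$ dividing the integer $m$.
\end{itemize}


\section{Background on fusion systems and simple groups}
\label{s:background}

We refer to \cite{AKO} for the general theory of fusion systems.

\begin{Defi}
Let $G$ be a group, fix $S\in\Syl_p(G)$, and set $\calf=\calf_S(G)$.
\begin{enuma}
\item For $x\in S$, set $x^\calf=x^G\cap S$.
\item A subgroup $A\le S$ is \emph{strongly closed} in $\calf$ if
$x^\calf\subseteq A$ for each $x\in A$.
\end{enuma}
\end{Defi}

Intersections of strongly closed subgroups are strongly closed. If $A$ is
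strongly closed and $A\le T\le S$, then $N_G(T)$ normalizes $A$.

When $\calf_p(G)\cong\calf_p(H)$, we can identify a Sylow $p$-subgroup $S$ of
$G$ with one of $H$ in such a way that $\calf_S(G)=\calf_S(H)$. The two
groups then have the same strongly closed subgroups in $S$, and
$\Aut_G(A)=\Aut_H(A)$ for each $A\le S$.

\begin{Lem}\label{l:basic}
Let $G$ be a group, fix $S\in\Syl_p(G)$, and set $\calf=\calf_S(G)$.
\begin{enuma}
\item If $N\nsg G$, then $S\cap N$ is strongly closed in $\calf$. If
$p\nmid|N|$, then $\calf\cong\calf_p(G/N)$.
\item We have $S\cap[G,G]=\gen{yx^{-1}\mid x\in S,\ y\in x^\calf}$. Hence
locally isomorphic groups have the same order and isomorphic
abelianizations.
\item If $A$ is abelian and strongly closed in $\calf$, then
$\calf=\calf_S(N_G(A))$.
\item If $G$ is perfect, $A$ is strongly closed in $\calf$, and $S/A$ is
abelian, then $S=[S,N_G(S)]A$.
\end{enuma}
\end{Lem}

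\begin{proof}
Point (a) is elementary, (b) is the focal subgroup theorem \cite[Theorem
7.3.4]{Gor}, and (c) follows from \cite[Corollary I.4.7]{AKO}.

For (d), set $R=N_G(S)$. By Gr\"un's theorem \cite[Theorem 7.4.2]{Gor}, the
group $S=S\cap[G,G]$ is generated by $S\cap[R,R]$ and the subgroups
$S\cap{}^g[S,S]$ for $g\in G$. The first is equal to $[S,R]$ by (b). The
others lie in $A$, since $A$ is strongly closed and contains $[S,S]$.
\end{proof}

We will need the following results about fusion in simple groups.

\begin{Thm}\label{t:closed}
Let $L$ be a nonabelian simple group, assume $p\mid|L|$, fix
$P\in\Syl_p(L)$, and set $\calf=\calf_P(L)$. Let $1\ne A\le P$ be strongly
closed in $\calf$.
\begin{enuma}
\item For each $1\ne x\in P$, we have $x^\calf\ne\{x\}$.
\item If $p=2$ and $A<P$, then $A=Z(P)$, and $L\cong\Sz(2^a)$ or
$\PSU_3(2^a)$ for some $a$.
\item If $p$ is odd and $A<P$, then either $|A|=p$; or $L$ is of Lie type
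and Lie rank one in characteristic $p$; or $p=3$ and $L\cong J_3$; or $P$ is
abelian and $L$ is of Lie type in characteristic different from $p$.
\item If $p=2$ and $A$ is abelian, then all involutions in $L$ are
conjugate.
\item If $p=2$, then either $\calf=\calf_P(N_L(P))$, or the normal subsystem
$O^{2'}(\calf)$ over $P$ is simple.
\end{enuma}
\end{Thm}

\begin{proof}
Point (a) says that $Z(\calf)=1$ (see \cite[Lemma I.4.2]{AKO}), and this
holds by the $Z^*$-theorem and its analogue for odd primes (\cite{Gl} and
\cite[Theorem 4.1]{GR}). Points (b) and (c) are contained in the
classification of strongly closed subgroups by Foote \cite{Foote} and by
Flores and Foote \cite{FF}.

In the situation of (d), by Goldschmidt's theorem \cite{Gold}, $L$ is one of
the groups $\PSL_2(q)$, $\PSU_3(2^a)$, $\Sz(2^a)$, ${}^2G_2(3^a)$, or $J_1$,
and each of these has one class of involutions. Point (e) is the case $p=2$
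of \cite[Theorem A]{OR}, and is due to Aschbacher.
\end{proof}

A \emph{component} of a saturated fusion system is a quasisimple subnormal
subsystem. By \cite[Chapter 9]{A}, distinct components commute, and in
particular so do the $p$-groups over which they are defined. Besides this,
and the solvability of groups of odd order and of outer automorphism groups
of simple groups, we use the next two theorems.

\begin{Thm}[{\cite[Theorem 14]{HK}}]\label{t:HK}
For each nonabelian simple group $L$, there is a prime $p\mid|L|$ such that
each automorphism of $L$ that centralizes a Sylow $p$-subgroup is inner.
\end{Thm}

\begin{Thm}[{\cite[Theorem 5.1]{KLST}}]\label{t:orders}
The only pairs of nonisomorphic simple groups of the same order are $A_8$
and $\PSL_3(4)$, and $\Omega_{2k+1}(q)$ and $\PSp_{2k}(q)$ for $k\ge3$ and
$q$ odd.
\end{Thm}

These exceptional pairs are distinguished by their Sylow $2$-subgroups.

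\begin{Lem}\label{l:order+2}
Let $L$ and $M$ be simple groups of the same order, and fix $P\in\Syl_2(L)$
and $Q\in\Syl_2(M)$. If $P^n\cong Q^n$ for some $n\ge1$, then $L\cong M$.
\end{Lem}

\begin{proof}
By assumption, $|Z(P)|=|Z(Q)|$, and $L$ and $M$ have the same $2$-rank. The
Sylow $2$-subgroups of $A_8$ and $\PSL_3(4)$ have centers of order $2$ and
$4$, respectively. For odd $q$, the group $\Omega_{2k+1}(q)$ contains a
group $C_2^{2k}$ of diagonal matrices. So by Theorem \ref{t:orders}, it
suffices to show that $\rk(D)<2k$ for each elementary abelian $2$-subgroup
$D\le\PGL_{2k}(\overline{\F}_q)$, when $k\ge3$.

Commutators in $\GL_{2k}(\overline{\F}_q)$ define an alternating form on
$D$, with radical $D_0$ and of rank $2a$, say. The irreducible constituents
of the natural module for the preimage of $D$ all have dimension $2^a$, and
the preimage of $D_0$ acts on each of them by scalars. If $d$ is the number
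of constituents, then $2^ad=2k\ge6$ and $\rk(D_0)\le d-1$. Hence
$\rk(D)\le2a+d-1<2^ad$.
\end{proof}

The following proposition will be used to rule out abelian normal subgroups.

\begin{Prop}\label{p:perfect}
Let $L$ be a nonabelian simple group, fix $P\in\Syl_p(L)$, and let
$1\ne A\le P$ be elementary abelian and strongly closed in $\calf_P(L)$.
Assume that $W=\Aut_L(A)$ is perfect. Then $1<|W|_2<|L|_2$, and $L$ is not
one of the groups $\Sz(2^a)$ or $\PSU_3(2^a)$.
\end{Prop}

\begin{proof}
By Lemma \ref{l:basic}(c) and Theorem \ref{t:closed}(a), $W\ne1$. So $W$ is
nonsolvable, and has even order.

If $p=2$, then $A=Z(P)$ by Theorem \ref{t:closed}(b), so $W$ has odd order.
If $|A|=p$, then $W$ is cyclic. If $L$ has Lie rank one in characteristic
$p$, then distinct Sylow $p$-subgroups intersect trivially, so $N_L(A)$ is a
Borel subgroup and is solvable. If $p=3$ and $L\cong J_3$, then $N_L(P)$ is
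a solvable maximal subgroup \cite{Atlas}, and hence is equal to $N_L(A)$.
None of these cases can occur. So $p$ is odd and $P$ is abelian by Theorem
\ref{t:closed}(c).

\smallskip

\noindent\textbf{Case 1:} Assume that $L\cong A_k$, and that $L$ is not of
Lie type. By Theorem \ref{t:closed}(c), $A=P\cong C_p^w$, where
$w=\lfloor k/p\rfloor\ge2$. Then $W$ has index at most $2$ in
$\Aut_{\Sigma_k}(P)\cong C_{p-1}\wr\Sigma_w$. The commutator subgroup of the
latter group has index $2(p-1)\ge4$, so $W$ is not perfect.

\smallskip

\noindent\textbf{Case 2:} Assume that $L$ is sporadic or the Tits group.
Since $P$ is abelian, either $|P|\le p^2$, or $p=3$ and $L\cong O'N$ (see
\cite{Atlas}). In the second case $N_L(P)$ is solvable, and hence so is $W$,
since $N_L(P)$ controls fusion in the abelian group $P$. In the first case
$W\le\SL_2(p)$, so its Sylow $2$-subgroups are cyclic or quaternion. Those
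of $L$ have more than one involution by Theorem \ref{t:closed}(a). Since $W$
is a subquotient of $L$, this shows that $|W|_2<|L|_2$.

\smallskip

\noindent\textbf{Case 3:} Now assume that $L$ is of Lie type. Its
characteristic is not $p$, since $P$ is abelian and we have excluded Lie
rank one in that characteristic. Write $L=\bG^\sigma/Z$, where $\bG$ is a
simply connected simple algebraic group, $\sigma$ is a Steinberg
endomorphism, and $Z=Z(\bG^\sigma)$. Let $\bW$ be the Weyl group of $\bG$.

The Sylow $p$-subgroups of $L$ are nonabelian when $p=3$ and $\bG$ has type
$F_4$ or $E_\ell$, when $p=5$ and $\bG$ has type $E_8$, and when $p\mid|Z|$
and $\bG$ has type $A_\ell$ for $\ell\ge3$ (see \cite[\S\,4.10]{GLS}). If
$p\mid|Z|$ and $\bG$ has type $A_2$, then $p=3$ and $\rk(A)\le2$, so $W$ is
solvable. Thus $p\nmid|Z|$, and $p$ is not a torsion prime for $\bG$.

We can therefore regard $A$ as a subgroup of $\bG^\sigma$, and it lies in a
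maximal torus $\bT\le\bG$ by \cite[Theorem 2.28]{St}. Since the maximal tori
of $C_{\bG}(A)$ are all conjugate, each element of $W$ is induced by an
element of $N_{\bG}(\bT)$. So $W$ is a subquotient of $\bW$. In particular,
$\bW$ is nonsolvable, and $\bG$ has type $A_\ell$ for $\ell\ge4$, type
$B_\ell$, $C_\ell$, or $D_\ell$ for $\ell\ge5$, or type $E_\ell$. This
excludes $\Sz(2^a)$ and $\PSU_3(2^a)$.

It remains to check that $|\bW|_2<|L|_2$. Let $2=d_1,d_2,\dots,d_\ell$ be
the degrees of $\bW$. For some prime power $q$ and signs $\varepsilon_i$,
\[ |\bW|=\prod_{i=1}^\ell d_i \qquad\text{and}\qquad
   |L|=\frac1{|Z|}\prod_{i=1}^\ell q^{d_i-1}(q^{d_i}-\varepsilon_i). \]
If $q$ is even, then $|L|_2\ge\prod_i2^{d_i-1}>|\bW|$. So assume $q$ is odd.
Then $\varepsilon_1=1$, and $(q^2-1)_2/|Z|_2\ge2=d_1$, since $|Z|_2$ divides
$4$ or $q\pm1$. For $i\ge2$, we have
$(q^{d_i}-\varepsilon_i)_2\ge2(d_i)_2$ unless $d_i$ is even and
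$\varepsilon_i=-1$. The only such factor is $q^\ell+1$ in type
${}^2\!D_\ell$, and in that case the other $\ell-2$ factors compensate for
it, since $2^{\ell-2}>\ell$.
\end{proof}


\section{Permutations of the components of a group}\label{s:perm}

Throughout this section, we work in the following situation.

\begin{Hyp}\label{h:setup}
Let $X$ be a group with a minimal normal subgroup
$E=L_1\times\cdots\times L_n$, where the $L_i$ are nonabelian and simple. Let
$\chi\colon X\to\Sigma_n$ describe the (transitive) action of $X$ on the
factors. Fix a prime $p\mid|E|$ and $S\in\Syl_p(X)$, and set
\[ \calf=\calf_S(X),\qquad P_i=S\cap L_i,\qquad
   T=S\cap E=P_1\times\cdots\times P_n. \]
For each $A\le T$, set $A_i=A\cap P_i$.
\end{Hyp}

Note that $T$ is strongly closed in $\calf$, and that $X=E\cdot N_X(T)$ by
the Frattini argument.

\begin{Lem}\label{l:factors}
Assume Hypotheses \ref{h:setup}, and let $1\ne A\le T$ be strongly closed in
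$\calf$.
\begin{enuma}
\item Each $A_i$ is nontrivial and strongly closed in $\calf_{P_i}(L_i)$.
\item The group $\Aut_X(A)$ permutes the subgroups $A_1,\dots,A_n$, and its
image in $\Sigma_n$ is $\chi(X)$.
\item If $A$ is minimal among the nontrivial strongly closed subgroups, then
$A=A_1\times\cdots\times A_n$.
\end{enuma}
\end{Lem}

\begin{proof}
Clearly $A_i$ is strongly closed in $\calf_{P_i}(L_i)$. Choose
$x=(x_1,\dots,x_n)\in A$ and $j$ such that $x_j\ne1$. By Theorem
\ref{t:closed}(a), there is $y\in P_j$ that is $L_j$-conjugate to $x_j$ and
different from it. Replacing $x_j$ by $y$ gives another element of $A$, and
so $1\ne yx_j^{-1}\in A_j$.

Each $g\in N_X(A)$ sends $A_i=A\cap L_i$ to $A_{\chi(g)(i)}$. Also,
$N_X(A)\ge N_X(T)$, and hence $\chi(N_X(A))=\chi(X)$. Since this group is
transitive, all of the $A_i$ are nontrivial. This proves (a) and (b).

Assume $x=(x_1,\dots,x_n)\in A_1\cdots A_n$ and ${}^gx\in S$ for some
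$g\in X$. Then ${}^gx\in T$, so its coordinates ${}^gx_i$ all lie in $T$,
and hence in $A$. Thus $A_1\cdots A_n$ is strongly closed in $\calf$, and
(c) follows.
\end{proof}

We next show that when $p=2$, the fusion system determines the permutation
action.

\begin{Prop}\label{p:perm}
Assume Hypotheses \ref{h:setup} with $p=2$. Let $X'$ be a second group that
satisfies the same hypotheses, with the same $S$ and $\calf$, and with
$L'_j$, $P'_j$, $A'_j$ (for $1\le j\le m$), $T'$, and $\chi'$ defined
correspondingly. Assume also that $T\cap T'\ne1$. Then $m=n$, and
$\chi'(X')=\chi(X)$ after renumbering the $L'_j$.
\end{Prop}

\begin{proof}
Let $A\le T\cap T'$ be minimal among the nontrivial strongly closed
subgroups. By Lemma \ref{l:factors}(c),
\[ A=A_1\times\cdots\times A_n=A'_1\times\cdots\times A'_m. \]
Since $\Aut_X(A)=\Aut_{X'}(A)$, it suffices by Lemma \ref{l:factors}(b) to
show that these two factorizations have the same factors.

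\smallskip

\noindent\textbf{Case 1:} Assume $A$ is abelian. It is then elementary
abelian by minimality. By Theorem \ref{t:closed}(a,d), the nonidentity
elements of $A_i$ are all $L_i$-conjugate, and their number $c=|A_i|-1$ is
at least $3$. This number is independent of $i$.

Assume $1\ne x\in A$ has support $J\subseteq\{1,\dots,n\}$, and set $k=|J|$.
Then $x^\calf$ is the set of all elements of $A$ whose support is in the
$\chi(X)$-orbit of $J$. By transitivity, this orbit has at least $n/k$
members. So $|x^\calf|=cn$ if $k=1$, while
\[ |x^\calf|\ge c^kn/k>cn \qquad\text{if } k\ge2. \]
Thus $A_1\cup\cdots\cup A_n$ consists of the identity together with those
nonidentity elements of $A$ whose $\calf$-conjugacy class is smallest. The
same description applies to $A'_1\cup\cdots\cup A'_m$, so the two unions are
equal. In both factorizations, the factors are the subgroups that are
maximal among those contained in this union.

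\smallskip

\noindent\textbf{Case 2:} Assume $A$ is nonabelian. Then the $A_i$ and
$A'_j$ are all nonabelian, so $A_i=P_i$ and $A'_j=P'_j$ by Theorem
\ref{t:closed}(b). Thus $T=A=T'$.

If $N_{L_i}(P_i)$ controlled fusion in $L_i$ for one (hence every) $i$, then
$Z(T)$ would be strongly closed in $\calf_T(E)$. Since $X=E\cdot N_X(T)$, it
would be strongly closed in $\calf$, contradicting the minimality of $A$. So
by Theorem \ref{t:closed}(e), each $O^{2'}(\calf_{P_i}(L_i))$ is a simple
fusion system over the nonabelian group $P_i$. Since
\[ O^{2'}(\calf_{P_i}(L_i))\nsg\calf_{P_i}(L_i)\nsg\calf_T(E)\nsg\calf, \]
it is a component of $\calf$.

For the same reason, $\calf$ has a component over each $P'_j$. As
$P'_j\le P_1\cdots P_n$ is nonabelian, it fails to commute with some $P_i$.
The corresponding two components are therefore equal, and $P'_j=P_i$. By
symmetry, each $P_i$ is one of the $P'_j$.
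\end{proof}

For wreath products, we need more precise information about strongly closed
subgroups.

\begin{Lem}\label{l:wreath}
Assume Hypotheses \ref{h:setup}, where $X=L\wr K$ and $E=L^n$. Let $A\le S$
be strongly closed in $\calf$.
\begin{enuma}
\item Either $A\le T$ or $A\ge T$.
\item If $p=2$ and $A\ne1$, then $A\ge Z(T)$. If in addition $L$ is not one
of the groups $\Sz(2^a)$ or $\PSU_3(2^a)$, then $A\ge T$.
\item If $A<T$ and $T/A$ is abelian, then the image of $\Aut_X(T)$ in
$\Aut(T/A)$ has order strictly larger than $|K|$.
\end{enuma}
\end{Lem}

\begin{proof}
\textbf{(a)} Assume $a\in A\smallsetminus T$. Since $\Ker(\chi)=E$, there
are $i\ne j$ such that ${}^aP_i=P_j$. For each $x\in P_i$, we have
$x\cdot{}^ax^{-1}\in A$ since $A\nsg S$. If $y\in P_i$ is $L_i$-conjugate to
$x$, then $y\cdot{}^ax^{-1}$ is $L_i$-conjugate to this element and so also
lies in $A$. Hence $yx^{-1}\in A$. Since $L_i$ is perfect, $P_i\le A$ by
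Lemma \ref{l:basic}(b). Thus $T\le A$ by Lemma \ref{l:factors}(b), applied
to $A\cap T$.

\smallskip

\noindent\textbf{(b)} By (a), we can assume $A\le T$. The result then
follows from Lemma \ref{l:factors}(a) and Theorem \ref{t:closed}(b).

\smallskip

\noindent\textbf{(c)} Set $U_i=P_i/A_i$ and $R_i=N_{L_i}(P_i)$. The $U_i$
are abelian, and they are all nontrivial since $A<T$ and $N_X(T)$ permutes
them transitively. By Lemma \ref{l:basic}(d), $[U_i,R_i]=U_i$. Since $R_i$
acts on $U_i$ through a group of order prime to $p$, it follows that
$C_{U_i}(R_i)=1$.

Let $\overline A$ be the image of $A$ in $U_1\times\cdots\times U_n$. Then
$[\overline A,R_i]\le\overline A\cap U_i=1$. So the $i$-th coordinate of
each element of $\overline A$ is fixed by $R_i$, and hence is trivial. Thus
$\overline A=1$ and $T/A=U_1\times\cdots\times U_n$. The image of
$\Aut_X(T)$ in $\Aut(T/A)$ therefore surjects onto $K$, by its action on
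these factors, and the kernel contains the nontrivial image of $R_1$.
\end{proof}


\section{Recognition of wreath products}\label{s:main}

We can now prove Theorem \ref{ThA}. For groups $Q$ and $Y$, let $\Rep(Q,Y)$
be the set of $Y$-conjugacy classes of homomorphisms from $Q$ to $Y$.

\begin{Thm}\label{t:main}
Let $L$ be a nonabelian simple group, let $K\le\Sigma_n$ be transitive, and
set $G=L\wr K$. If $H$ is a group such that $\calf_p(H)\cong\calf_p(G)$ for
each prime $p$, then $H\cong G$.
\end{Thm}

\begin{proof}
Set $E=L^n\nsg G$. For each prime $p$, fix $P^{(p)}\in\Syl_p(L)$, and let
$S^{(p)}\in\Syl_p(G)$ be its wreath product with a Sylow $p$-subgroup of
$K$. Set $T^{(p)}=S^{(p)}\cap E$. Identify $S^{(p)}$ with a Sylow
$p$-subgroup of $H$ in such a way that the two fusion systems over it are
equal. These identifications are made separately for each prime. By Lemma
\ref{l:basic}(b),
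\begin{equation}\label{e:order}
|H|=|L|^n|K| \qquad\text{and}\qquad H\ab\cong G\ab\cong K\ab.
\end{equation}

We show in Step 1 that $H$ has no nontrivial abelian normal subgroups, and
in Step 2 that it permutes its components in the same way as $G$ does. In
Step 3, we identify the kernel of that action with $L^n$. The extension is
determined in Steps 4 and 5.

\smallskip

\noindent\textbf{Step 1:} Assume that $V\nsg H$ is a minimal normal subgroup
which is an elementary abelian $p$-group.

Suppose first that $p\nmid|L|$, so that $p$ is odd. Then
$N_V(T^{(2)})$ centralizes $T^{(2)}$, and hence $\Aut_H(T^{(2)})$ is a
subquotient of $H/V$. But $\Aut_H(T^{(2)})=\Aut_G(T^{(2)})$ surjects onto
$K$ by Lemma \ref{l:factors}(b). This is impossible, since
$|H/V|_p<|H|_p=|K|_p$.

Thus $p\mid|L|$. The subgroup $V\le S^{(p)}$ is strongly closed. It is
minimal among nontrivial strongly closed subgroups, since each strongly
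closed subgroup of $V$ is normal in $H$. Hence $V\le T^{(p)}$ by Lemma
\ref{l:wreath}(a). By Lemma \ref{l:factors}, and since the complement
$K\le G$ normalizes $T^{(p)}$, we have $V=A^n$ for some elementary abelian
subgroup $1\ne A\le P^{(p)}$ that is strongly closed in
$\calf_{P^{(p)}}(L)$. Set $W=\Aut_L(A)$. Then
\[ H/C_H(V)\cong\Aut_H(V)=\Aut_G(V)\cong W\wr K. \]
So $H\ab$ surjects onto $(W\wr K)\ab\cong W\ab\times K\ab$, and $W$ is
perfect by \eqref{e:order}.

By Proposition \ref{p:perfect}, $1<|W|_2<|L|_2$, and $L$ is not one of the
groups $\Sz(2^a)$ or $\PSU_3(2^a)$. Also, $|C_H(V)|=(|L|/|W|)^n$ by
\eqref{e:order}. Hence $S^{(2)}\cap C_H(V)$ is a strongly closed subgroup
whose order lies strictly between $1$ and $|T^{(2)}|$. This contradicts
Lemma \ref{l:wreath}(b).

\smallskip

\noindent\textbf{Step 2:} By Step 1, each minimal normal subgroup of $H$ has
even order, and hence contains $Z(T^{(2)})$ by Lemma \ref{l:wreath}(b). So
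$H$ has a unique minimal normal subgroup
\[ E'=M_1\times\cdots\times M_m, \]
where the $M_j$ are all isomorphic to a nonabelian simple group $M$, and
$C_H(E')=1$. Let $\chi'\colon H\to\Sigma_m$ describe the action on the
factors. By Proposition \ref{p:perm}, $m=n$, and we can number the factors
so that $\chi'(H)=K$.

\smallskip

\noindent\textbf{Step 3:} Set $B=\Ker(\chi')$. Then $|B|=|L|^n$ by
\eqref{e:order}. So for each prime $p\mid|L|$, the strongly closed subgroup
$S^{(p)}\cap B$ has the same order as $T^{(p)}$, and Lemma \ref{l:wreath}(a)
implies that
\begin{equation}\label{e:T}
S^{(p)}\cap B=T^{(p)}.
\end{equation}

Suppose $B>E'$. Since $B/E'$ embeds in the solvable group $\Out(M)^n$, there
is a prime $p\mid|L|$ such that $B_0=[B,B]\gen{b^p\mid b\in B}$ is a proper
subgroup of $B$. As $B_0\nsg H$, the subgroup $A=S^{(p)}\cap B_0$ is
strongly closed. By \eqref{e:T}, inclusion induces an isomorphism
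$T^{(p)}/A\cong B/B_0$, which commutes with the action of $N_H(T^{(p)})$.
Since $B$ acts trivially on $B/B_0$, the image of
$\Aut_H(T^{(p)})=\Aut_G(T^{(p)})$ in $\Aut(T^{(p)}/A)$ has order at most
$|H/B|=|K|$. This contradicts Lemma \ref{l:wreath}(c).

Thus $B=E'$, and $|M|=|L|$. By \eqref{e:T}, the groups $M^n$ and $L^n$ have
isomorphic Sylow $2$-subgroups. So $M\cong L$ by Lemma \ref{l:order+2}.

\smallskip

\noindent\textbf{Step 4:} We claim that each $h\in N_H(M_1)$ acts on $M_1$
as an inner automorphism. Let $p$ be a prime as in Theorem \ref{t:HK}, fix
$Q\in\Syl_p(M_1)$, and set $\rho=|\Rep(Q,L)|$.

Each homomorphism from $Q$ to $E$ is $E$-conjugate to one with image in
$T^{(p)}$. Two homomorphisms with image in $T^{(p)}$ are $G$-conjugate
exactly when they differ by a morphism in the fusion system. By \eqref{e:T},
the same statements hold for $E'\nsg H$. Hence $K\cong G/E\cong H/E'$ has
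the same number of orbits on the two sets
\[ \Rep(Q,E)=\Rep(Q,L)^n \qquad\text{and}\qquad
   \Rep(Q,E')=\prod_{j=1}^n\Rep(Q,M_j). \]

For $k\in K$, let $\gamma(k)$ be its number of cycles on $\{1,\dots,n\}$.
Then $k$ fixes exactly $\rho^{\gamma(k)}$ elements of the first set. It
fixes at most $\rho^{\gamma(k)}$ elements of the second, since a fixed
element is determined by one coordinate from each cycle. The number of
orbits is the average number of fixed points, so equality must hold for
every $k\in K$.

Apply this to $k=\chi'(h)$. It has at most
$|\Rep(Q,M_1)^h|\cdot\rho^{\gamma(k)-1}$ fixed points in the second set, and
therefore $h$ acts trivially on $\Rep(Q,M_1)$. In particular, it fixes the
class of the inclusion, so there is $y\in M_1$ such that $y^{-1}h$
centralizes $Q$. By the choice of $p$, conjugation by $y^{-1}h$ is an inner
automorphism of $M_1$, and this proves the claim.

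\smallskip

\noindent\textbf{Step 5:} For each $j$, choose $h_j\in H$ such that
${}^{h_j}M_1=M_j$, and use $c_{h_j}$ to identify $M_j$ with $M_1$. Since
$C_H(E')=1$, conjugation then embeds $H$ in $\Aut(M_1)\wr K$. The
coordinates of the image of $h\in H$ are the automorphisms of $M_1$ induced
by the elements $h_{\chi'(h)(j)}^{-1}hh_j\in N_H(M_1)$, and these are inner
by Step 4. So $H$ embeds in $\Inn(M_1)\wr K\cong G$. Since $|H|=|G|$, we
conclude that $H\cong G$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CoB}]
An integral homology equivalence induces a homotopy equivalence between
$p$-completions, so $BG^\wedge_p\simeq BH^\wedge_p$ for each $p$. This
implies that $\calf_p(G)\cong\calf_p(H)$ (see \cite{MP2} or \cite{BLO}).
If $G$ has prime order, then $G\cong H$ since $|G|=|H|$. Otherwise, Theorem
\ref{t:main} applies.
\end{proof}

The following example proves Theorem \ref{ThC}. It is arranged so that at
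each prime, either the two orbits of components look alike, or at most one
of them can be seen.

\begin{Ex}\label{x:two}
Set $L=A_5$, $M=\PSL_2(13)$, and $K=\SL_2(32)$. Let $\varphi\in\Aut(K)$ be a
field automorphism of order $5$, fix $D\le K$ with $D\cong C_2\times C_2$,
and set $\Omega=K/D$ and $\Omega'=K/\varphi(D)$. Then
\[ G_1=(L^{\Omega}\times M^{\Omega'})\rtimes K \qquad\text{and}\qquad
   G_2=(L^{\Omega'}\times M^{\Omega})\rtimes K \]
are locally isomorphic, but not isomorphic. Each has exactly two minimal
normal subgroups and no abelian composition factors.
\end{Ex}

\begin{proof}
Since $K$ is simple and acts faithfully and transitively on $\Omega$ and
$\Omega'$, the minimal normal subgroups of each $G_i$ are the two displayed
direct powers. The last statement follows.

We have $|L|=2^2\cdot3\cdot5$ and $|M|=2^2\cdot3\cdot7\cdot13$. The
automorphism $\varphi$ induces isomorphisms
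$L^\Omega\rtimes K\cong L^{\Omega'}\rtimes K$ and
$M^\Omega\rtimes K\cong M^{\Omega'}\rtimes K$. Each prime $p\ge5$ fails to
divide one of $|L|$ and $|M|$, so $\calf_p(G_1)\cong\calf_p(G_2)$ for such
$p$ by Lemma \ref{l:basic}(a).

Now let $p=2$ or $3$, and set $R=A_4$ or $\Sigma_3$, respectively. In both
$L$ and $M$, the Sylow $p$-subgroups are abelian, and the quotient of a
Sylow normalizer by its largest normal $p'$-subgroup is isomorphic to $R$.
In the base group of $G_i$, choose a $K$-invariant Sylow $p$-subgroup $T$.
By Lemma \ref{l:basic}(c), $\calf_p(G_i)\cong\calf_p(N_{G_i}(T))$. Modulo a
normal $p'$-subgroup, $N_{G_i}(T)$ is isomorphic to
$(R^\Omega\times R^{\Omega'})\rtimes K$, which does not depend on $i$. So
$G_1$ and $G_2$ are locally isomorphic.

The Sylow $2$-subgroups of $K$ intersect trivially. Each is isomorphic to
the additive group of $\F_{32}$, on which its normalizer acts through
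multiplication by $\F_{32}^\times$. So the conjugacy classes of subgroups
$C_2\times C_2$ in $K$ correspond to the five orbits, each of length $31$,
of $\F_{32}^\times$ on the $155$ subgroups of order $4$ in $\F_{32}$. If
$\varphi$ preserved one of these orbits, then it would normalize one of its
members, and would centralize that member since $|\varphi|=5$. This is
impossible, since the fixed field of $\varphi$ is $\F_2$. Thus
$\Out(K)\cong C_5$ permutes the five classes regularly.

An isomorphism $G_1\cong G_2$ would send $L^\Omega$ to $L^{\Omega'}$ and
$M^{\Omega'}$ to $M^\Omega$. The induced automorphism of $K$ would then
exchange the conjugacy classes of $D$ and $\varphi(D)$. These classes are
distinct and $\Out(K)$ has odd order, so there is no such automorphism.
\end{proof}

We do not know whether Theorem \ref{t:main} extends to all groups with a
unique minimal normal subgroup that is nonabelian. The comparison of
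abelianizations in Step 1, the comparison of orders in Step 3, and the
orbit count in Step 4 all use that $G$ induces only inner automorphisms on
its components. Nor do we know whether a simple group is determined by the
stable homotopy type of its classifying space.


\end{document}
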